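\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{set}[thm]{Setup}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\T}{\mathrm{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
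\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Local rings with finitely many trace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 13C05, Secondary: 13A15, 13B22, 13H10}
\thanks{{\em Key words and phrases.} trace ideal, integrally closed ideal, reflexive ideal, curve singularity}

\begin{abstract}
We characterize the Noetherian local rings of positive depth that have only finitely many trace ideals. Kobayashi and Kumashiro did this for one-dimensional analytically irreducible domains having the same residue field as their normalization. Our criterion needs none of these hypotheses, and for an infinite residue field it comes with an enumeration of the regular trace ideals. Over an algebraically closed residue field, finiteness forces all regular trace ideals to be integrally closed when there are at most two branches, but not when there are three. Over an infinite residue field, we also decide which of these rings have finitely many regular reflexive ideals up to isomorphism.
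\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A curve singularity usually has too many ideals for a classification up to isomorphism to be possible, and so one looks for smaller classes of ideals that still reflect the singularity. Trace ideals form such a class. For a module $M$ over a commutative Noetherian ring $R$, put
\[
\tr_R(M)=\sum_{f\in\Hom_R(M,R)}f(M).
\]
The ideals of this form are the \emph{trace ideals} of $R$. Isomorphic trace ideals are equal, so classifying them amounts to listing them. We write $\T(R)$ for the set of trace ideals that are \emph{regular}, that is, contain a non-zerodivisor. The basic finiteness problem is the following.

\begin{ques}[{\cite[Question 1.1]{K}, \cite[Question 1.1]{KK}; see also \cite{DMS,F,HR}}]\label{q}
Which Noetherian local rings have only finitely many trace ideals?
\end{ques}

Kumashiro proved that such a ring has dimension at most two, and at most one under an equidimensionality hypothesis on a normalization \cite[Theorem 2.6]{K}. For reduced plane curve singularities in characteristic zero, Faber showed that the property is equivalent to finite Cohen--Macaulay type \cite[Corollary 3.9]{F}. Herzog and Rahimbeigi obtained the same equivalence for a class of analytically irreducible Gorenstein rings \cite{HR}.

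The closest result to ours is due to Kobayashi and Kumashiro \cite[Theorem 1.2]{KK}. They consider a one-dimensional analytically irreducible local domain $R$ whose residue field is infinite and equal to that of the normalization $\ol R$. The integrally closed ideals containing the conductor then form a chain $R=I_0\supsetneq\dots\supsetneq I_n$. They prove that $\T(R)$ is finite if and only if it equals this chain, if and only if $I_iI_{i+2}=q_iI_{i+2}$ for $1\le i\le n-2$, where $q_i\in I_i$ has least value. For non-domains they treat fiber products \cite[Theorem 5.1]{KK} and leave the general case open.

In this paper we answer Question \ref{q} for all Noetherian local rings of positive depth. In general there is neither a single valuation nor a chain of integrally closed ideals, and the criterion takes a different form.

Let $(R,\m,k)$ be a one-dimensional analytically unramified local ring with conductor $\fc=R:\ol R$. Let $\I(R)$ be the set of integrally closed ideals containing $\fc$, which is finite. Suppose that $k$ is infinite. For $I\in\I(R)$, fix any $q\in I$ with $q\ol R=I\ol R$. For a maximal ideal $\n$ of $B=I:I$, set
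\[
\mu(I,\n)=\dim_{B/\n}I/\n I\qquad\text{and}\qquad C(I,\n)=B[q^{-1}I]/\n B[q^{-1}I].
\]
Thus $C(I,\n)$ is the fiber over $\n$ of the blow-up of $I$. It is a finite-dimensional algebra over $B/\n$.

\begin{dfn}\label{d:thin}
A finite-dimensional commutative algebra $C$ over a field $F$ is \emph{thin} if one of the following holds.
\begin{enumerate}[\rm(i)]
\item The elements of square zero span an $F$-subspace of dimension at most one, and every residue field of $C$ is a simple extension of $F$.
\item $C\cong K\times F$ for a field extension $K$ of $F$.
\end{enumerate}
We denote by $\cD(C)$ the set of $F$-subalgebras of $C$ that contain no nonzero ideal of $C$.
\end{dfn}

Over a perfect field only the condition on elements of square zero matters. Over an algebraically closed field $F$, the thin algebras are $F[t]/(t^e)\times F^r$ with $1\le e\le3$ and $r\ge0$ (Lemma \ref{l:closed}).

\begin{thm}[Theorem \ref{t:main} and Corollary \ref{c:main}]\label{A}
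Let $(R,\m,k)$ be a Noetherian local ring of positive depth. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ has only finitely many trace ideals.
\item $\T(R)$ is finite.
\item $R$ is analytically unramified of dimension one and, in case $k$ is infinite, the following hold for every $I\in\I(R)$ and every maximal ideal $\n$ of $B=I:I$.
\begin{enumerate}[\rm(a)]
\item $\ell_{B_\n}\bigl((I^2/qI)_\n\bigr)\le1$.
\item If $\mu(I,\n)\ge3$, then $C(I,\n)$ is thin over $B/\n$.
\end{enumerate}
\end{enumerate}
If these conditions hold and $k$ is infinite, then
\[
|\T(R)|=\sum_{I\in\I(R)}\ \prod_{\n\,:\,\mu(I,\n)\ge3}\bigl|\cD(C(I,\n))\bigr|.
\]
\end{thm}

In depth zero we have $\T(R)=\{R\}$, so Theorem \ref{A} decides the finiteness of $\T(R)$ for every Noetherian local ring. Without any hypothesis on depth, we also show that a local ring of dimension at least two has infinitely many trace ideals, which settles the two-dimensional case left in \cite{K}, and we answer Question \ref{q} when $k$ is finite (Propositions \ref{p:dim} and \ref{p:finite}). The one case of Question \ref{q} that we do not decide is that of non-regular trace ideals in rings of depth zero and dimension at most one with infinite residue field.

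The sets $\cD(C(I,\n))$ account for the regular trace ideals that are not integrally closed. They tell us how far the first equivalence of Kobayashi and Kumashiro extends.

\begin{cor}[Corollary \ref{c:two} and Example \ref{e:list}]\label{B}
Let $R$ be a one-dimensional analytically unramified local ring with algebraically closed residue field. If $\ol R$ has at most two maximal ideals, then $\T(R)$ is finite if and only if $\T(R)=\I(R)$. This fails for a Gorenstein ring with three branches.
\end{cor}

In the setting of \cite{KK}, the finiteness of $\T(R)$ implies that there are finitely many reflexive ideals up to isomorphism \cite[Theorem 6.2]{KK}. The general statement is as follows.

\begin{thm}[Theorem \ref{t:ref}]\label{C}
Let $R$ be a Noetherian local ring of positive depth with infinite residue field, and suppose that $\T(R)$ is finite. Then every regular trace ideal is reflexive. Moreover, $R$ has finitely many regular reflexive ideals up to isomorphism if and only if $\mu(I,\n)\le2$ for all $I$ and $\n$.
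\end{thm}

The paper is arranged as follows. Section \ref{s:prelim} sorts the regular trace ideals by their integral closures. Section \ref{s:red} reduces Question \ref{q}, in positive depth, to regular trace ideals in dimension one. Section \ref{s:alg} deals with finite-dimensional algebras and contains the main new step, Proposition \ref{p:key}, which takes the place of the valuation arguments of \cite{KK}. Theorem \ref{A} is proved in Section \ref{s:main}. Section \ref{s:ex} gives examples, and Section \ref{s:ref} treats reflexive ideals.

\begin{conv}
Rings are commutative and Noetherian, and subalgebras contain the identity. We write $Q(R)$ for the total ring of fractions and $\ol R$ for the integral closure of $R$ in $Q(R)$. Colons are formed in the total ring of fractions. Length and minimal number of generators are denoted by $\ell$ and $\mu$. A product of submodules or subspaces means the additive span of the products.
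\end{conv}

\section{Preliminaries}\label{s:prelim}

We begin with the results that we quote.

\begin{fact}\label{fact}
Let $(R,\m)$ be a local ring.
\begin{enumerate}[\rm(1)]
\item (\cite[Fact 2.1]{K}, \cite[Corollary 2.2]{GIK}) An ideal $J$ is a trace ideal if and only if $f(J)\subseteq J$ for all $f\in\Hom_R(J,R)$. For regular $J$ this means that $R:J=J:J$.
\item (\cite[Lemma 2.4]{K}) If $\T(R)$ is finite, then $\ol R$ is a finite $R$-module.
\item (\cite[Theorem 4.6]{LW}) If $R$ is Cohen--Macaulay of dimension one, then $\ol R$ is a finite $R$-module if and only if $R$ is analytically unramified.
\item (\cite[Proposition 2.3]{K}) If $\dim R>0$ and $R$ has finitely many trace ideals, then $\T(R/\mathrm{H}^0_\m(R))$ is finite.
\end{enumerate}
\end{fact}

\begin{lem}\label{l:unit}
Let $(B,\n)$ be a local ring with infinite residue field, $S$ a module-finite $B$-algebra, and $W$ a $B$-submodule of $S$ with $WS=S$. Then $W$ contains a unit of $S$.
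\end{lem}

\begin{proof}
The finitely many maximal ideals $M$ of $S$ give proper subspaces $(W\cap M)/\n W$ of $W/\n W$. These cannot cover $W/\n W$.
\end{proof}

For the rest of this section, $R$ is a one-dimensional analytically unramified local ring. Then $\ol R$ is a finite product of semilocal principal ideal domains. Hence, for a regular fractional ideal $J$, we have $J\ol R=x\ol R$ with $x$ a unit of $Q(R)$. If the residue field is infinite, Lemma \ref{l:unit} applied to $x^{-1}J$ allows us to take $x\in J$.

The integral closure of a regular ideal $J$ is $J\ol R\cap R$. Since $\ol R/\fc$ has finitely many ideals, $\I(R)$ is finite. Since $\fc$ is a regular principal ideal of $\ol R$ and $R:\ol R=\fc$, we also have $R:\fc=\ol R$.

Part (1) of the next lemma, and the case $J=I$ of the other parts, are well known (cf.\ \cite{DMS,HR,K}).

\begin{lem}\label{l:closure}
Let $J$ be a regular ideal of $R$ with integral closure $I$.
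\begin{enumerate}[\rm(1)]
\item If $J$ is a trace ideal, then $\fc\subseteq J$. In particular, $I\in\I(R)$.
\item If $\fc\subseteq J$, then $R:J=I:J$ and $R:(R:J)=I:(I:J)$.
\item If $I\in\I(R)$, then $J$ is a trace ideal if and only if $I:J=J:J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $J\ol R=x\ol R$. Then $(x^{-1}\fc)J=\fc$.

(1): We have $x^{-1}\fc\subseteq R:J=J:J$, so $\fc\subseteq J$.

(2): We have $R+x^{-1}\fc\subseteq R:J\subseteq R:\fc=\ol R$. Hence $L=R:(R:J)$ satisfies $J\subseteq L\subseteq R\cap x\ol R=I$. Therefore $(R:J)L\subseteq R\cap I\ol R=I$, and both equalities follow.

(3): If $J$ is a trace ideal, then $I:J\subseteq R:J=J:J$. Conversely, if $I:J=J:J$, then $x^{-1}\fc\subseteq J:J$, and so $\fc\subseteq J$. Now (2) gives $R:J=J:J$.
\end{proof}

\section{Reduction to regular trace ideals in dimension one}\label{s:red}

In this section $(R,\m,k)$ is an arbitrary local ring. As in the proof of \cite[Theorem 2.6]{K}, we produce trace ideals by contraction from a normal ring. Using a single component of the completion makes the equidimensionality hypothesis unnecessary.

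\begin{prop}\label{p:dim}
If $\dim R\ge2$, then $R$ has infinitely many $\m$-primary trace ideals.
\end{prop}

\begin{proof}
Choose a minimal prime $\fp$ of $\widehat R$ with $\dim\widehat R/\fp\ge2$, and let $A$ be the normalization of $\widehat R/\fp$. It is a normal local domain, finite over $\widehat R/\fp$, and $\m A$ has height at least two. Hence $A:\m^nA=A$ for all $n\ge1$.

Let $\varphi\colon R\to A$ be the natural map and put $J_n=\varphi^{-1}(\m^nA)$. These ideals are $\m$-primary, and they are distinct because $J_nA=\m^nA$. Let $f\in\Hom_R(J_n,R)$. Pick $a\in J_n$ with $\varphi(a)\ne0$ and put $z=\varphi(f(a))/\varphi(a)\in Q(A)$. For $b\in J_n$, the equality $af(b)=bf(a)$ gives $\varphi(f(b))=z\varphi(b)$. Thus $z\in A:\m^nA=A$, and then $f(J_n)\subseteq J_n$.
\end{proof}

\begin{prop}\label{p:nonreg}
If $R$ has positive depth and $\T(R)$ is finite, then $R$ is analytically unramified of dimension one and has only finitely many trace ideals.
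\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{p:dim} and Fact \ref{fact}(2),(3). In particular, $Q=Q(R)$ is a finite product of fields. Let $J$ be any trace ideal, and write $JQ=eQ$ with an idempotent $e\in\ol R$. The ideal $J\oplus(1-e)\fc$ is regular, so its trace
\[
L=J+\tr_R((1-e)\fc)
\]
belongs to $\T(R)$. Every homomorphism from an ideal to $R$ is multiplication by an element of $Q$. So the second summand lies in $(1-e)Q$, and $J=eL$. There are finitely many pairs $(e,L)$.
\end{proof}

\begin{prop}\label{p:finite}
Suppose that $k$ is finite. Then $R$ has finitely many trace ideals if and only if either $\dim R=0$, or $\dim R=1$ and $R/\mathrm{H}^0_\m(R)$ is analytically unramified.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{p:dim} and Fact \ref{fact}(2)--(4). For sufficiency we may assume that $\dim R=1$, since otherwise $R$ is a finite ring.

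Put $H=\mathrm{H}^0_\m(R)$, let $\pi\colon R\to R'=R/H$ be the projection, and put $S=\ol{R'}$. Choose $n$ with $\m^n\cap H=0$, and let $\sigma\colon\pi(\m^n)\to\m^n$ be inverse to $\pi$. The regular ideal $\fd=\m^n(R':S)$ of $S$ is contained in $\pi(\m^n)$.

Let $J$ be a trace ideal of $R$. Write $\pi(J)S=exS$, where $e\in S$ is idempotent and $x\in S$ is a non-zerodivisor. For each $d\in\fd$ we have a homomorphism $J\to R$, $a\mapsto\sigma(dx^{-1}\pi(a))$. Hence
\[
\sigma(e\fd)\subseteq J\subseteq\pi^{-1}(R'\cap eS).
\]
The quotient of the two outer terms has finite length, so it is a finite set. Since $S$ has finitely many idempotents, there are finitely many possibilities for $J$.
\end{proof}

\section{Subspaces and subalgebras of finite-dimensional algebras}\label{s:alg}

Throughout this section $F$ is an infinite field, and algebras are finite-dimensional commutative $F$-algebras. An algebra $C$ is Gorenstein if and only if $\Hom_F(C,F)\cong C$ as $C$-modules. Equivalently, there is a linear form $\tau$ on $C$ such that $(a,b)\mapsto\tau(ab)$ is nondegenerate; we then call $\tau$ \emph{nondegenerate}. A Gorenstein algebra has one minimal ideal for each local factor.

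\begin{prop}\label{p:key}
Let $A$ be an algebra, $N$ an $A$-module, and $X\subseteq N$ an $F$-subspace of finite dimension $\mu\ge3$ such that $\{x\in A\mid xX\subseteq X\}=F$. Call a hyperplane $Y$ of $X$ \emph{movable} if there is $x\in A$ with $xY\subseteq X$ and $xY\not\subseteq Y$.

Suppose that all but finitely many hyperplanes of $X$ are movable. Then there is a subalgebra $C$ of $A$ such that $CX$ is a cyclic $C$-module and $\dim_FCX/X=1$.
\end{prop}

\begin{proof}
For each movable $Y$ fix an element $x_Y$ as in the definition. It does not belong to $F$, so $x_YX\not\subseteq X$. Hence $U_Y=X+x_YX$ has dimension $\mu+1$, and
\begin{equation}\label{eq:Y}
Y=\{v\in X\mid x_Yv\in X\}.
\end{equation}

\begin{claim}\label{cl:1}
The space $U=U_Y$ does not depend on $Y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:1}]
Let $Y$ and $Z$ be movable, and let $v\in Y\cap Z$. Then $x_Z(x_Yv)=x_Y(x_Zv)$ lies in $U_Z\cap U_Y$. If $U_Y\ne U_Z$, this intersection is $X$, and \eqref{eq:Y} gives $x_Yv\in Z$. Thus
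\begin{equation}\label{eq:YZ}
x_Y(Y\cap Z)\not\subseteq Z\quad\Longrightarrow\quad U_Y=U_Z.
\end{equation}

Given a movable $Y$, choose $v\in Y$ with $x_Yv\notin Y$. As $\mu\ge3$, we may also choose $w\in Y\setminus Fv$. The vectors $v,w,x_Yv$ are linearly independent, so the polynomial function
\[
P_Y(\lambda)=\lambda(w)\lambda(x_Yv)-\lambda(v)\lambda(x_Yw)
\]
on $\Hom_F(X,F)$ is nonzero. The vector $z=\lambda(w)v-\lambda(v)w$ lies in $Y\cap\Ker\lambda$, and $\lambda(x_Yz)=P_Y(\lambda)$. By \eqref{eq:YZ}, we have $U_Y=U_{\Ker\lambda}$ whenever $P_Y(\lambda)\ne0$ and $\Ker\lambda$ is movable.

Now let $Y$ and $Y'$ be movable. The nonzero forms with non-movable kernel lie on finitely many lines. Since $F$ is infinite, there is a form $\lambda$ with movable kernel and $P_Y(\lambda)P_{Y'}(\lambda)\ne0$. Hence $U_Y=U_{Y'}$.
\end{proof}

Put $C=\{x\in A\mid xX\subseteq U\}$. It contains $1$ and all the $x_Y$, so $CX=U$.

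\begin{claim}\label{cl:2}
$C$ is a subalgebra, $CU\subseteq U$, and multiplication $C\times U\to U/X\cong F$ is a perfect pairing.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:2}]
The natural map $C\to\Hom_F(X,U/X)$ has kernel $F$ and sends $x_Y$ to a form with kernel $Y$. The span of these forms contains all but finitely many lines, so it is the whole space. Hence $\dim C=\mu+1$, and $C$ is spanned by $1$ and the $x_Y$.

Given a movable $Y$, choose a movable $Z\ne Y$ and $v\in Y\setminus Z$. By \eqref{eq:Y} we have $U=X+Fx_Zv$, and $x_Y(x_Zv)=x_Z(x_Yv)\in U$. Thus $x_YU\subseteq U$. It follows that $CU\subseteq U$, and hence that $C$ is a subalgebra.

If $x\in C$ and $xU\subseteq X$, then $x\in F$, and so $x=0$. Since $\dim C=\dim U$, the pairing is perfect.
\end{proof}

By Claim \ref{cl:2}, $U\cong\Hom_F(C,F)$ as $C$-modules. It remains to see that $C$ is Gorenstein.

Let $0\ne s\in C$ with $s^2=0$. The orthogonal of $F+Fs$ under the pairing is the hyperplane $Y=\{v\in X\mid sv\in X\}$ of $X$, and $sY\subseteq Y$. If $Y$ were movable, then $x_Y$ would lie in the orthogonal of $Y$, which is $F+Fs$, and would preserve $Y$. So $Y$ is not movable. Distinct lines $Fs$ give distinct algebras $F+Fs$, hence distinct hyperplanes. Therefore the elements of square zero in $C$ lie on finitely many lines. In particular, the socle of each non-reduced local factor of $C$ has dimension one over $F$, and $C$ is Gorenstein.
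\end{proof}

The next lemma is a finite-dimensional counterpart of the correspondence between trace ideals and birational extensions of a Gorenstein ring \cite{GIK}.

\begin{lem}\label{l:dual}
Let $\tau$ be a nondegenerate linear form on an algebra $C$, and put $X=\Ker\tau$. For a subspace $Y$ of $C$, let $Y^\perp=\{x\in C\mid xY\subseteq X\}$ be its orthogonal.
\begin{enumerate}[\rm(1)]
\item $Y$ contains a unit if and only if $Y^\perp$ contains no nonzero ideal of $C$.
\item The map $Y\mapsto Y^\perp$ is a bijection from the set of subspaces $Y\subseteq X$ with $Y^\perp Y\subseteq Y$ to the set of subalgebras of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By Lemma \ref{l:unit}, $Y$ contains a unit exactly when $CY=C$. The largest ideal contained in $Y^\perp$ is $(CY)^\perp$.

(2): Put $D=Y^\perp$, so that $Y=D^\perp$. We have $Y\subseteq X$ if and only if $1\in D$. Each of the inclusions $DY\subseteq Y$ and $D^2\subseteq D$ is equivalent to $\tau(D^2Y)=0$.
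\end{proof}

Algebras with finitely many subalgebras were studied in \cite{ADM}. We need the following variant.

\begin{prop}\label{p:thin}
Let $C$ be a Gorenstein algebra with $\dim_FC\ge3$. Then $\cD(C)$ is finite if and only if $C$ is thin. In this case every member of $\cD(C)$ is reduced.
\end{prop}

\begin{proof}
Suppose that $\cD(C)$ is finite. If $s\ne0$ and $s^2=0$, then $F+Fs\in\cD(C)$ unless $Fs$ is one of the finitely many minimal ideals of $C$. So the elements of square zero lie on finitely many lines. If $C$ is not reduced, take $\sigma\ne0$ in the socle of a non-reduced local factor. It is nilpotent and annihilates all nilpotent elements. Thus $s^2=0$ implies $(s+\alpha\sigma)^2=0$ for all $\alpha\in F$, which forces $s\in F\sigma$. This proves the first half of Definition \ref{d:thin}(i).

Assume that a residue field $K$ of $C$ is not simple over $F$. The corresponding local factor is $K$ itself, since otherwise its socle would have square zero and dimension $[K:F]>1$. By Steinitz's theorem there are infinitely many fields $L$ with $F\subseteq L\subsetneq K$. If $C=K$, they belong to $\cD(C)$. If $C=K\times C'$ with $\dim C'\ge2$, then the algebras $L\times F$ belong to $\cD(C)$. Hence $C\cong K\times F$. So $C$ is thin in all cases.

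Conversely, let $C$ be thin and $D\in\cD(C)$. If $C=K\times F$, then $(0,1)\notin D$. So $D$ is reduced and has no nontrivial idempotent. It is therefore a field mapping to $F$, and $D=F$.

Now assume Definition \ref{d:thin}(i). If $\sigma\ne0$ and $\sigma^2=0$, then all elements of $C\sigma$ have square zero, so $F\sigma$ is an ideal and $\sigma\notin D$. Hence $D$ is reduced, that is, a product of fields $De$ with $e$ idempotent. As $C$ has finitely many idempotents, it suffices to show that each algebra $Ce$ has finitely many subalgebras $L$ that are fields.

If $Ce$ is not reduced, it has the one-dimensional ideal $F\sigma$, so $F$ is one of its residue fields and $L=Fe$. Otherwise $Ce=K_1\times\dots\times K_r$ with $K_i/F$ simple. Then $L$ is determined by its image $L_1$ in $K_1$ together with $F$-embeddings $L_1\to K_i$ for $i\ge2$. There are finitely many choices for these data.
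\end{proof}

\begin{lem}\label{l:closed}
If $F$ is algebraically closed, then a nonzero algebra is thin if and only if it is isomorphic to $F[t]/(t^e)\times F^r$ with $1\le e\le3$ and $r\ge0$.
\end{lem}

\begin{proof}
The listed algebras are thin. A thin algebra has at most one non-reduced local factor. Suppose that there is one, let $\fp$ be its maximal ideal, and let $F\sigma$ be the ideal of elements of square zero. If $\fp^j\ne0=\fp^{j+1}$ with $j\ge3$, then $\fp^{j-1}$ has square zero and dimension at least two, which is impossible. So $\fp^3=0$ and $\fp^2\subseteq F\sigma$. Squaring defines a quadratic form $\fp/F\sigma\to F\sigma$ with no nontrivial zero. Hence $\dim\fp/F\sigma\le1$, and the factor is $F[t]/(t^2)$ or $F[t]/(t^3)$.
\end{proof}

\section{Trace ideals of reduced curve singularities}\label{s:main}

By Lemma \ref{l:closure}, the trace ideals with a given integral closure $I$ can be read off from the $(I:I)$-module $I$. We first study this module locally.

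\begin{set}\label{setup}
Let $(B,\n,F)$ be a one-dimensional analytically unramified local ring with $F$ infinite. Let $V$ be a $B$-module with $B\subseteq V\subseteq\ol B$ and $V:V=B$, and put $\mu=\mu_B(V)$. A $B$-submodule $W$ of $V$ is \emph{full} if $W\ol B=\ol B$. Set
\[
\cS(V)=\{W\subseteq V\mid W\text{ is full and }V:W=W:W\}.
\]
\end{set}

We always have $V\in\cS(V)$. As $1\notin\n\ol B$, the element $1$ is a minimal generator of $V$. Thus $\mu=1$ means $V=B$. We shall also use that if $S$ is a ring between $B$ and $\ol B$, then an element of $S$ which is a unit of $\ol B$ is a unit of $S$. Consequently,
\begin{equation}\label{eq:unit}
u\in\ol B\ \text{ and }\ 1\in Su\quad\Longrightarrow\quad Su=S.
\end{equation}

\begin{prop}\label{p:nec}
If $\cS(V)$ is finite, then $\ell_B(V^2/V)\le1$.
\end{prop}

\begin{proof}
We may assume $\mu\ge2$. Then $B$ is not a discrete valuation ring, so $E=B:\n$ equals the ring $\n:\n$. Put
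\[
A=E/\n,\qquad N=EV/\n V,\qquad X=V/\n V.
\]
Then $N$ is an $A$-module, and $\{x\in A\mid xX\subseteq X\}=F$ because $V:V=B$.

The hyperplanes of $X$ are the spaces $W/\n V$, where $W$ is a maximal submodule of $V$. If such a $W$ is not full, then $W=V\cap M$ for one of the finitely many maximal ideals $M$ of $\ol B$. Since $\cS(V)$ is finite, for all but finitely many $W$ there is therefore $x\in V:W$ with $xW\not\subseteq W$. From $x\n V\subseteq xW\subseteq V$ we get $x\n\subseteq B$, that is, $x\in E$. So all but finitely many hyperplanes $Y$ of $X$ admit $x\in A$ with $xY\subseteq X$ and $xY\not\subseteq Y$.

Suppose $\mu=2$. As $F$ is infinite, there is at least one such $Y$. By Nakayama's lemma, $V=Bv+Bxv\subseteq Ev$ for some $v\in V$ and $x\in E$. Then $V\subseteq E$ by \eqref{eq:unit}. Writing $V=B+Bu$, we obtain $V^2=V+Bu^2$ and $\n u^2\subseteq\n$, as required.

Suppose $\mu\ge3$. Take $C\subseteq A$ as in Proposition \ref{p:key}, and let $S\subseteq E$ be its preimage. We have $\n SV=\n V$, and $SV/\n V=CX$ is cyclic over $S$. By Nakayama's lemma, $SV=Su$ for some $u\in\ol B$. Hence $SV=S$ by \eqref{eq:unit}. Therefore $V^2\subseteq S$ and $\ell_B(S/V)=\dim_FCX/X=1$.
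\end{proof}

\begin{prop}\label{p:suf}
Suppose that $\ell_B(V^2/V)\le1$. Then $\n$ is an ideal of $S=B[V]$. Put $C=S/\n$ and $X=V/\n$.
\begin{enumerate}[\rm(1)]
\item The full submodules of $V$ are the preimages of the subspaces of $X$ containing a unit of $C$.
\item If $\mu\le2$, then every full submodule is $V$ or is isomorphic to $B$, and $\cS(V)=\{V\}$.
\item If $\mu\ge3$, then $\dim_FC=\mu+1$, and $X$ is the kernel of a nondegenerate linear form on $C$. Every full submodule $W$ satisfies $V:(V:W)=W$. The map $W\mapsto(V:W)/\n$ is a bijection from $\cS(V)$ to $\cD(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
From $\n V^2\subseteq V$ we get $\n V\subseteq B\cap\n\ol B=\n$. So $\n S=\n$ and $\dim_FX=\mu$. Moreover,
\begin{equation}\label{eq:stab}
\{x\in C\mid xX\subseteq X\}=F.
\end{equation}

(1): By Lemma \ref{l:unit}, a full submodule $W$ contains a unit $v$ of $S$. Hence
\begin{equation}\label{eq:full}
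\n=v\n\subseteq W\qquad\text{and}\qquad V:W\subseteq v^{-1}V\subseteq S.
\end{equation}
Conversely, every lift of a unit of $C$ is a unit of $S$, because $\n$ lies in the Jacobson radical of $S$.

(2): With $W$ and $v$ as above, $\dim X\le2$ gives $W=V$ or $W=Bv$. If $Bv\in\cS(V)$, then $v^{-1}V=V:Bv=B$, so $Bv=V$.

(3): As $V\ne B$, we have $V^2\ne V$, and so $\dim X^2/X=1$. Let $c\in X$. The map $X\to X^2/X$ given by multiplication by $c$ has a kernel of dimension at least two. Choose $a\notin F$ in this kernel. By \eqref{eq:stab} there is $b\in X$ with $ab\notin X$. Then $X^2=X+Fab$, and
\[
cX^2=cX+F(ca)b\subseteq X^2.
\]
Thus $X^3=X^2$. Since $X$ contains $1$ and generates the algebra $C$, it follows that $C=X^2$.

Let $\tau$ be a linear form on $C$ with kernel $X$. If $\tau(xC)=0$, then $x\in F$ by \eqref{eq:stab}, so $x=0$. Thus $\tau$ is nondegenerate.

Let $W$ be full and $Y=W/\n$. By \eqref{eq:full}, $V:W$ is the preimage of $Y^\perp$. Since $1\in V:W$, the module $V:(V:W)$ lies in $V$. It is therefore the preimage of $Y^{\perp\perp}=Y$, that is, $W$. Finally, $W\in\cS(V)$ if and only if $Y^\perp Y\subseteq Y$. The asserted bijection now follows from (1) and Lemma \ref{l:dual}.
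\end{proof}

We return to the notation of the introduction and assemble the local results.

\begin{thm}\label{t:main}
Let $R$ be a one-dimensional analytically unramified local ring with infinite residue field. Then $\T(R)$ is finite if and only if conditions {\rm(a)} and {\rm(b)} of Theorem \ref{A} hold for all $I\in\I(R)$ and all $\n\in\Max(I:I)$.

If $I\in\I(R)$ satisfies {\rm(a)} at every $\n$, then the trace ideals with integral closure $I$ are in bijection with
\[
\prod_{\n\,:\,\mu(I,\n)\ge3}\cD(C(I,\n)).
\]
\end{thm}

\begin{proof}
For $I\in\I(R)$, let $\T_I$ be the set of trace ideals with integral closure $I$. By Lemma \ref{l:closure}(1), $\T(R)$ is the disjoint union of the finitely many sets $\T_I$.

Fix $I$ and $q$, and put $B=I:I$ and $V=q^{-1}I$. Then $B\subseteq V\subseteq\ol R$ and $V:V=B$. The ring $B$ is semilocal. For $\n\in\Max B$, the ring $B_\n$ is reduced of dimension one, with infinite residue field and finite normalization $\ol R_\n$. So $(B_\n,V_\n)$ is as in Setup \ref{setup}.

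If $J\in\T_I$, then $B\subseteq I:J=J:J$, so $J$ is a $B$-module. By Lemma \ref{l:closure}(3), the map $J\mapsto W=q^{-1}J$ identifies $\T_I$ with the set of $B$-submodules $W$ of $V$ such that
\[
W\ol R=\ol R\qquad\text{and}\qquad V:W=W:W.
\]
Both conditions can be checked at the maximal ideals of $B$. The first implies $W\supseteq\fc W=\fc$, and likewise every full submodule of $V_\n$ contains $\fc_\n$. The module $V/\fc$ has finite length, so it and each of its submodules is the direct sum of its localizations. Consequently localization gives a bijection
\[
\T_I\longrightarrow\prod_{\n\in\Max B}\cS(V_\n).
\]
All factors are nonempty, so $\T_I$ is finite if and only if each factor is finite.

We have $V^2/V\cong I^2/qI$, $\mu_{B_\n}(V_\n)=\mu(I,\n)$, and $B_\n[V_\n]/\n B_\n[V_\n]=C(I,\n)$. If $\cS(V_\n)$ is finite, then (a) holds by Proposition \ref{p:nec}. Assume (a). By Proposition \ref{p:suf}, $\cS(V_\n)$ has one element when $\mu(I,\n)\le2$. When $\mu(I,\n)\ge3$, it is in bijection with $\cD(C(I,\n))$, and $C(I,\n)$ is Gorenstein of vector space dimension at least four. By Proposition \ref{p:thin}, this set is finite exactly when $C(I,\n)$ is thin.
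\end{proof}

\begin{cor}\label{c:main}
Theorem \ref{A} holds.
\end{cor}

\begin{proof}
By Proposition \ref{p:nonreg}, conditions (1) and (2) are equivalent and imply that $R$ is analytically unramified of dimension one. For such a ring, apply Proposition \ref{p:finite} if $k$ is finite, and Theorem \ref{t:main} if $k$ is infinite.
\end{proof}

Case (1) of the next corollary recovers the first equivalence of \cite[Theorem 1.2]{KK}.

\begin{cor}\label{c:two}
Let $(R,\m,k)$ be as in Theorem \ref{t:main}, and assume one of the following.
\begin{enumerate}[\rm(1)]
\item $\ol R$ is local with residue field $k$.
\item $k$ is algebraically closed and $\ol R$ has at most two maximal ideals.
\end{enumerate}
Then $\T(R)$ is finite if and only if $\T(R)=\I(R)$.
\end{cor}

\begin{proof}
Suppose that $\T(R)$ is finite. Let $C=C(I,\n)$ with $\mu(I,\n)\ge3$, and note that $B/\n=k$. By Theorem \ref{t:main}, it suffices to show that every $D\in\cD(C)$ equals $k$. Such a $D$ is reduced by Proposition \ref{p:thin}.

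In case (1), $C$ is local with residue field $k$, so $D=k$. In case (2), $C$ has at most two maximal ideals and $\dim_kC\ge4$. Hence $C\cong k[t]/(t^3)\times k$ by Lemma \ref{l:closed}. Since $(0,1)\notin D$, the algebra $D$ is a field, and again $D=k$.
\end{proof}

\section{Trace ideals of some Gorenstein rings}\label{s:ex}

In this section we show that the case $\mu(I,\n)\ge3$ occurs in rings with finitely many trace ideals. Let $k$ be an infinite field and
\[
S=K_1[[t_1]]\times\dots\times K_r[[t_r]],\qquad p=(t_1^{e_1},\dots,t_r^{e_r}),\qquad C=S/pS,
\]
where the $K_i$ are finite extensions of $k$ and $e_i\ge1$. Assume that $d=\dim_kC\ge4$. Let $X$ be the kernel of a nondegenerate linear form on $C$, and let $V\subseteq S$ be the preimage of $X$.

\begin{prop}\label{p:ex}
The ring $R=k+pV$ is a reduced complete Gorenstein local ring of dimension one, with maximal ideal $\m=pV$ and normalization $S$. The ring $B=\m:\m$ is local, and $\mu_B(\m)=d-1$. The set $\T(R)\setminus\{R\}$ is in bijection with the set of subalgebras of $C$, and the trace ideals with integral closure $\m$ correspond to $\cD(C)$.
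\end{prop}

\begin{proof}
As $(pV)^2\subseteq p^2S\subseteq pV$, the set $R$ is a ring. It is finite over $k[[p^2]]$, and is local with maximal ideal $pV$ and normalization $S$. Since $X$ contains no nonzero ideal, $\fc=p^2S$. Thus $\ell_R(S/\fc)=2d=2\ell_R(R/\fc)$, and $R$ is Gorenstein.

The ideals between $\fc$ and $\m$ are the ideals $pW$, where $W$ is the preimage of a subspace $Y$ of $X$. We have $R:pW\subseteq R:\fc=S$ and $R\cap pS=pV$, so $R:pW$ is the preimage of $Y^\perp$. Hence $pW$ is a trace ideal exactly when $Y^\perp Y\subseteq Y$. The space $X$ contains a unit by Lemma \ref{l:dual}(1), so $\m S=pS$. Thus $pW$ has integral closure $\m$ exactly when $Y$ contains a unit. The assertions on trace ideals now follow from Lemma \ref{l:dual}.

Taking $Y=X$ gives $B=k+pS$. Finally, $(pS)\m=p^2S$, so $\mu_B(\m)=\dim_kX=d-1$.
\end{proof}

\begin{ex}\label{e:list}
Let $R$ be as in Proposition \ref{p:ex}.
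\begin{enumerate}[\rm(1)]
\item For $C=k^d$ we obtain the elliptic $d$-fold point (see \cite{S}). The subalgebras of $C$ correspond to the partitions of $\{1,\dots,d\}$, so $\T(R)$ is finite. Thus there is no universal bound for $\mu(I,\n)$ in Theorem \ref{A}. For $d=4$ and $k=\mathbb C$, the ring is
\[
\mathbb C[[x,y,z]]/(x^2-y^2,\ y^2-z^2),
\]
and it has $16$ regular trace ideals.
\item Let $C=k[t]/(t^2)\times k\times k$. A subalgebra is either spanned by idempotents or is the preimage of a subalgebra of $k^3$, so $\T(R)$ is finite. Both $k$ and $\{(a,b,b)\mid a,b\in k\}$ belong to $\cD(C)$. Hence $\T(R)\ne\I(R)$, and Corollary \ref{c:two}(2) fails for three branches.
\item Let $k=\mathbb Q$ and $C=\mathbb Q(\sqrt2,\sqrt3)$. Then $R$ is an analytically irreducible domain with six nonzero trace ideals, of which only $R$, $\m$ and $\fc$ are integrally closed. So the hypothesis on the residue field in Corollary \ref{c:two}(1) is needed.
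\item The algebra $C=k[t]/(t^3)\times k$ has six subalgebras. If $k$ is algebraically closed, then $\T(R)=\I(R)$ by Corollary \ref{c:two}, although $\mu_B(\m)=3$.
\item For $C=k[t]/(t^4)$ and $X=k+kt+kt^2$ we obtain $R=k[[t^4,t^5,t^6]]$. The subalgebras $k+k(t^2+\alpha t^3)$ show that $\T(R)$ is infinite. Here condition (a) holds for every $I\in\I(R)$, so condition (b) cannot be omitted from Theorem \ref{A}.
\end{enumerate}
\end{ex}

\section{Reflexive ideals}\label{s:ref}

We finally compare trace ideals with reflexive ideals. A regular ideal $J$ is \emph{reflexive} if $R:(R:J)=J$.

\begin{thm}\label{t:ref}
Let $R$ be a local ring of positive depth with infinite residue field, and suppose that $\T(R)$ is finite. Then every member of $\T(R)$ is reflexive, and the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ has finitely many regular reflexive ideals up to isomorphism.
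\item $\mu(I,\n)\le2$ for all $I\in\I(R)$ and all $\n\in\Max(I:I)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{A}, we may apply Proposition \ref{p:suf} to all the modules $V_\n=(q^{-1}I)_\n$. Let $J\in\T(R)$ have integral closure $I$. Parts (2) and (3) of that proposition give $I:(I:J)=J$ at every maximal ideal of $I:I$. So $J$ is reflexive by Lemma \ref{l:closure}.

(2)$\Rightarrow$(1): Let $M$ be a regular reflexive ideal. We first replace it by an ideal containing $\fc$, as in \cite[Theorem 3.5]{DMS}. Choose $x\in R:M$ with $x\ol R=(R:M)\ol R$, and put $J=xM$. Then $R\subseteq R:J\subseteq\ol R$, and reflexivity gives $\fc\subseteq J\subseteq R$.

Let $I$ be the integral closure of $J$ and $B=I:I$. By Lemma \ref{l:closure}(2), $J=I:(I:J)$ is a $B$-module. By Proposition \ref{p:suf}(2), each $J_\n$ is isomorphic to $B_\n$ or to $I_\n$. Over the semilocal ring $B$, locally isomorphic finite modules are isomorphic, by the Chinese remainder theorem and Nakayama's lemma. So there are finitely many possibilities for the isomorphism class of $J$.

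(1)$\Rightarrow$(2): Suppose that $\mu=\mu(I,\n)\ge3$. We use the notation $F,S,C,X$ of Proposition \ref{p:suf} for $V_\n$. The two-dimensional subspaces of $C$ containing $1$ are the $F$-points of the projective space $\mathbb P(C/F)$, which has dimension $\mu-1\ge2$. Call two such subspaces $Y,Y'$ equivalent if $Y'=uY$ for a unit $u$ of $C$.

In that case $u^{-1}\in Y$. So if $Y=F+Fc$, then either $Y'=Y$ or $Y'=F+F(c-\alpha)^{-1}$ for some $\alpha\in F$. As $(c-\alpha)^{-1}$ is a rational function of $\alpha$, each equivalence class lies in a closed subset of $\mathbb P(C/F)$ of dimension at most one. Since $F$ is infinite, there are infinitely many classes.

If $Y$ contains a minimal ideal $\mathfrak s$ of $C$, then $Y=F+\mathfrak s$. We discard these finitely many $Y$. For each remaining $Y$, Lemma \ref{l:dual}(1) provides a unit $u\in Y^\perp$, so that $uY\subseteq X$. Let $J_Y\subseteq I$ be the preimage of $uY$ under the isomorphism $I/\n I\cong X$ induced by $q^{-1}$.

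The ideal $J_Y$ agrees with $I$ at the maximal ideals of $I:I$ other than $\n$. By Proposition \ref{p:suf}(1),(3), we have $J_Y\ol R=I\ol R$ and $J_Y=I:(I:J_Y)$. The first equality gives $I:J_Y\subseteq\ol R$, and the second then gives $\fc\subseteq J_Y$. So $J_Y$ is reflexive by Lemma \ref{l:closure}(2).

Suppose that $zJ_Y=J_{Y'}$ with $z\in Q(R)$. After localizing at $\n$, both ideals generate the $S$-module $qS$. Hence $z$ becomes a unit of $S$, and $Y$ and $Y'$ are equivalent. We have thus found infinitely many pairwise non-isomorphic regular reflexive ideals.
\end{proof}

\begin{rem}
By Theorem \ref{t:ref}, the Gorenstein rings in Example \ref{e:list}(1)--(4) have infinitely many reflexive ideals up to isomorphism, although they have finitely many trace ideals. Example \ref{e:list}(4) shows that even the equality $\T(R)=\I(R)$ does not give the conclusion of \cite[Theorem 6.2]{KK} once there are two branches.

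Example \ref{e:list}(1), with $k=\mathbb C$, shows that two statements in the literature need an additional hypothesis. One is the implication (3)$\Rightarrow$(2) for almost Gorenstein rings, as it is quoted from \cite{DMS} in \cite[Theorem 1.3]{KK}. The other is the extension of \cite[Corollary 3.9]{F} beyond plane curves indicated in the remark following that corollary.
\end{rem}

\end{document}
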